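\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp bounds for higher eigenvalues on spheres]{On sharp bounds for higher eigenvalues on spheres\\ and the harmonic maps that attain them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest possible $k$-th eigenvalue of a density of given mass on the round sphere $\Sp^m$, for $m-4\le k\le m+1$ and all sufficiently large $m$. Together with earlier results, this solves the problem for every $k\le m+1$ in these dimensions. The maximizer is unique up to rotations, and it is induced by a smooth harmonic join of the Veronese map and the identity.

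\smallskip
\noindent\textbf{Keywords.} Eigenvalue optimization, spherical harmonics, harmonic maps
\end{abstract}

\maketitle

\section{Introduction}

The eigenvalues of a membrane are the optimal constants in a sequence of weighted Poincar\'e inequalities. A classical question asks how a given mass should be distributed to make one of them as large as possible. The optimal distributions are energy densities of sphere-valued harmonic maps, and few of them are known explicitly.

We study this question on the round sphere $\Sp^m\subset\RR^{m+1}$, with its uniform probability measure $\sigma$. By a \emph{density} we mean a nonzero function $0\le\rho\in L^1(\Sp^m)$. We set
\begin{equation}\label{eq:problem}
\lambda_k(\rho):=\inf_{\substack{X\subset C^\infty(\Sp^m)\\ \dim X=k+1}}\ \sup_{\varphi\in X\setminus\{0\}}
\frac{\int|\nabla\varphi|^2\dd\sigma}{\int\varphi^2\rho\dd\sigma},
\qquad
\Lambda_k(\Sp^m):=\sup_\rho\ \lambda_k(\rho)\int\rho\dd\sigma .
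\end{equation}
The supremum is finite \cite{GNY}. In dimension two, $\Lambda_k(\Sp^2)=2k$. This is due to Hersch \cite{Her} for $k=1$, to Nadirashvili \cite{Nad} for $k=2$, and to Karpukhin, Nadirashvili, Penskoi and Polterovich \cite{KNPP} in general.

Much less is known for $m\ge3$. Karpukhin and Stern \cite{KS} proved that $\Lambda_1(\Sp^m)=m$. Vinokurov \cite{Vin} showed that a maximizing density exists for every $k$, and that
\begin{equation}\label{eq:vin}
\Lambda_k(\Sp^m)\le\frac{(m-1)(m+1-k)}{m-k}\qquad\text{for }2\le k\le m-1 .
\end{equation}
The right-hand side is the energy of the singular equator map $(z,y)\mapsto y/|y|$, where $y\in\RR^{m+2-k}$. He also showed that \eqref{eq:vin} is an equality exactly when $k\le m-5$. Past this threshold the equator map is unstable and another maximizer must appear. To our knowledge it has been identified only for $k=2$ and $3\le m\le6$, in the recent preprint \cite{second}.

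\medskip
\noindent\textbf{Main results.} In high dimensions we find the maximizer for all the remaining $k\le m+1$. Put
\[
a:=k-1,\qquad b:=m+2-k,
\]
and write the points of $\Sp^m\subset\RR^a\times\RR^b$ as $x=(\cos t\,\xi,\sin t\,\eta)$, with $t\in[0,\pi/2]$, $\xi\in\Sp^{a-1}$ and $\eta\in\Sp^{b-1}$. Let $\omega$ be the probability density on $(0,\pi/2)$ proportional to $\cos^{a-1}t\,\sin^{b-1}t$. Consider the functional
\begin{equation}\label{eq:J}
J(f):=\int_0^{\pi/2}\Big(f'^2+2a\,\frac{\cos^2f}{\cos^2t}+(b-1)\frac{\sin^2f}{\sin^2t}\Big)\,\omega\dd t
\end{equation}
on the functions $f\in H^1_{\rm loc}(0,\pi/2)$ with $0\le f\le\pi/2$. When $b=1$ we also require $f(0)=0$. Finally, let $Y$ be the Veronese map of $\Sp^{a-1}$. Its components are an orthonormal basis of the spherical harmonics of degree two, rescaled so that $|Y|=1$.

\begin{theorem}[Sharp eigenvalue bounds on $\Sp^m$]\label{thm:1}
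There is an absolute constant $m_0$ such that the following holds for $m\ge m_0$ and $m-4\le k\le m+1$. The functional $J$ has a minimizer $f$, and
\begin{equation}\label{eq:U}
U(x):=\big(\cos f(t)\,Y(\xi),\ \sin f(t)\,\eta\big)
\end{equation}
is a smooth harmonic map on $\Sp^m$. Every density satisfies
\begin{equation}\label{eq:main}
\lambda_k(\rho)\int\rho\dd\sigma\le J(f)=\int|\nabla U|^2\dd\sigma .
\end{equation}
Equality holds if and only if, up to an isometry of $\Sp^m$, the density $\rho$ is a positive multiple of $|\nabla U|^2$. In particular $\Lambda_k(\Sp^m)=\min J$.
\end{theorem}

Part of the symmetry of $U$ can be obtained in every dimension.

\begin{theorem}[Symmetrization]\label{thm:2}
Let $m\ge3$ and $2\le k\le m-1$. For every density $\rho$ there is a subspace $E\subset\RR^{m+1}$ of dimension $k-1$ such that the average $\bar\rho$ of $\rho$ over the group $O(E^\perp)$ satisfies $\lambda_k(\bar\rho)\ge\lambda_k(\rho)$. Consequently $\Lambda_k(\Sp^m)$ is attained by an $O(m+2-k)$-invariant density.
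\end{theorem}

\begin{remark}
For $m\ge m_0$, Theorem~\ref{thm:1} and the results of \cite{KS,Vin} give $\Lambda_1,\dots,\Lambda_{m+1}$. These are all the indices that belong to the first eigenspace of the uniform density. For $2\le k\le m-5$ the maximizing map has $b$ components and is singular along a sphere $\Sp^{k-2}$. At $k=m-4$ the singularity disappears, and the map acquires $(k-2)(k+1)/2$ further components.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:1} allows potentials that change sign (Proposition~\ref{prop:upper}). Thus, for the same $m$ and $k$ and every $q\in L^\infty(\Sp^m)$, the eigenvalues $\mu_0\le\mu_1\le\cdots$ of $-\Delta+q$ satisfy the sharp bound $\mu_k\le\int q\dd\sigma+\min J$.
\end{remark}

\begin{remark}
The constant $m_0$ is effective, but we have not computed it. For $m<m_0$, Theorem~\ref{thm:2} reduces the number of variables in \eqref{eq:problem} but does not identify the maximizer.
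\end{remark}

The upper bound follows Hersch's method: we construct a unit vector field whose components satisfy $k$ linear constraints. Rotations and M\"obius maps take care of the components $\sin f\,\eta$, as they do for the equator maps in \cite{Vin}. They provide far too few parameters for the roughly $m^2/2$ components of $Y$. We therefore let the span of these components move in the space of quadratic polynomials. The main point is that, in high dimensions, the energy gained from the affine functions exceeds the cost of restoring the pointwise constraint.

Section~\ref{sec:setup} collects the tools. In Section~\ref{sec:join} we construct $U$ and bound its spectral index, which gives the lower bound for $\Lambda_k$. Section~\ref{sec:proof} contains the construction of the test maps and the proofs of both theorems.

\section{Notation and setup. Spectral index and M\"obius maps}\label{sec:setup}

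\begin{notation}
Integrals and $L^p$ norms on a sphere refer to its uniform probability measure. The letter $C$ denotes absolute constants. We write $\mathcal H_i$ for the spherical harmonics of degree $i$ on $\Sp^{a-1}$, on which $-\Delta=i(i+a-2)$. We set
\[
\mathcal P:=\mathcal H_0\oplus\mathcal H_1\oplus\mathcal H_2,\qquad D:=\dim\mathcal H_2=\tfrac12(a-1)(a+2).
\]
Thus $\dim\mathcal P=k+D$ and $|\nabla Y|^2=2a$.
\end{notation}

The reverse H\"older inequality $\|q\|_4\le3^{i/2}\|q\|_2$ holds on $\mathcal H_i$ in every dimension \cite{Duo}. Hence
\begin{equation}\label{eq:hyper}
\|q\|_4\le C\|q\|_2\qquad\text{for all polynomials $q$ of degree at most $4$ on }\Sp^{a-1}.
\end{equation}

\begin{definition}
For $V\in L^1(\Sp^m)$ and $\varphi\in H^1\cap L^\infty$, let $Q_V(\varphi):=\int(|\nabla\varphi|^2-V\varphi^2)$. For vector-valued maps we sum over the components. The index $\ind V$ is the largest dimension of a subspace of $C^\infty(\Sp^m)$ on which $Q_V$ is negative definite.
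\end{definition}

By \eqref{eq:problem}, for $\lambda>0$ we have $\lambda_k(\rho)\ge\lambda$ if and only if $\ind(\lambda\rho)\le k$.

\begin{lemma}\label{lem:constraints}
Let $\ind V\le k$ and $\int V>0$. There are functionals $\ell_j(\varphi)=\int V_j\varphi$, $1\le j\le k$, with $V_j\in L^1$ and $V_1=V$, that have the following property. If $\varphi\in H^1\cap L^\infty$ is annihilated by every $\ell_j$, then $Q_V(\varphi)\ge0$, and equality implies $-\Delta\varphi=V\varphi$.
\end{lemma}

\begin{proof}
Since $Q_V(1)<0$, there is a maximal negative subspace of $C^\infty$ containing $1$. Let $\varphi_1=1,\varphi_2,\dots,\varphi_k$ span it, and put $V_j:=\Delta\varphi_j+V\varphi_j$. The common kernel of the $\ell_j$ is the $Q_V$-orthogonal complement of this subspace. If it contained a function with $Q_V(\varphi)<0$, a mollification of $\varphi$ would contradict maximality. If $Q_V(\varphi)=0$, the Cauchy--Schwarz inequality shows that $\varphi$ is $Q_V$-orthogonal to the complement too, and hence to every test function.
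\end{proof}

To satisfy the constraints we use the homotopy invariance of intersection numbers modulo two \cite[Chapter~2]{GP}, in the following form.

\begin{lemma}\label{lem:parity}
Consider a vector bundle of rank $\dim B$ over a compact manifold $B$, possibly with boundary. Let $s_0$ be a smooth section with exactly one zero, which is interior and nondegenerate. Let $s$ be a continuous section such that no convex combination of $s_0$ and $s$ vanishes at a point of $\partial B$. Then $s$ has an interior zero.
\end{lemma}

For $|\beta|\le1$ we set
\[
\phi_\beta(x):=\beta+\frac{1-|\beta|^2}{|x+\beta|^2}\,(x+\beta).
\]
This is a conformal diffeomorphism of $\Sp^m$ for $|\beta|<1$, and it equals $\beta$ away from $-\beta$ for $|\beta|=1$. For $|\beta|<1$ a change of variables gives
\begin{equation}\label{eq:change}
\int|\nabla(u\circ\phi_\beta)|^2=\int|\nabla u|^2\,\gamma_\beta^{\,m-2},\qquad \gamma_\beta(x):=\frac{1-|\beta|^2}{|x-\beta|^2}.
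\end{equation}
The next fact is known (see El Soufi \cite{ElS}). We include its short proof.

\begin{lemma}\label{lem:conformal}
If $m\ge3$ and $U$ is a nonconstant smooth harmonic map on $\Sp^m$, then $\int|\nabla U|^2\gamma_\beta^{\,m-2}<\int|\nabla U|^2$ for $0<|\beta|<1$.
\end{lemma}

\begin{proof}
Write $|\beta|=\tanh(r/2)$ and $l(x):=-x\cdot\beta/|\beta|$, so that $\gamma_\beta=(\cosh r+l\sinh r)^{-1}$. The tensor $|\nabla U|^2g_{\Sp^m}-2\nabla U\otimes\nabla U$ is divergence free. We test it with the field $\gamma_\beta^{\,m-2}\nabla l$, using $\nabla^2l=-l\,g_{\Sp^m}$ and $|\nabla l|^2=1-l^2$. This gives
\[
\frac{\mathrm d}{\mathrm dr}\int|\nabla U|^2\gamma_\beta^{\,m-2}=-2(m-2)\sinh r\int\gamma_\beta^{\,m-1}\,|\mathrm dU(\nabla l)|^2 .
\]
The last integral is positive, since a continuous map that is constant along all meridians is constant.
\end{proof}

\section{The harmonic join and its index}\label{sec:join}

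In this section $1\le b\le6$ and $a\ge540$. Maps of the form \eqref{eq:U} were introduced by Smith \cite{Smi}, and their variational construction is due to Ding \cite{Din}. We go through the construction because we need some properties of the profile. A dot denotes the derivative with respect to $s:=\log\tan t\in\RR$.

\begin{lemma}\label{lem:existence}
The functional $J$ has a minimizer. Any minimizer $f$ increases from $0$ to $\pi/2$ with $\dot f>0$, and the map $U$ is smooth and harmonic. Moreover $c:=f'(0)>0$, and $\cos f/\cos^2t$ is smooth and positive on $[0,\pi/2]$, with zero derivative at both ends.
\end{lemma}

\begin{proof}
A minimizer exists by the direct method. The constraint $0\le f\le\pi/2$ is inactive, because replacing $f$ by $\arcsin|\sin f|$ does not change $J$. Hence
\begin{equation}\label{eq:EL}
(A\dot f)^{\textstyle\cdot}=A\sin f\cos f\,\big((b-1)\cos^2t-2a\sin^2t\big),\qquad A:=\cos^{a-2}t\,\sin^{b-2}t .
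\end{equation}

We first exclude the constant solutions. Jensen's inequality gives $J(0)\ge2(a+b)$, while the function $t\mapsto t$ has energy $2a+b$. So $f\not\equiv0$. The constant $\pi/2$ is not admissible for $b=1$, and it has infinite energy for $b=2$. For $3\le b\le6$, its second variation is a positive multiple of
\[
\int\Big(\chi'^2+\frac{2a\,\chi^2}{\cos^2t}-\frac{(b-1)\chi^2}{\sin^2t}\Big)\omega\dd t .
\]
This is negative for some $\chi$ supported near $t=0$, because $b-1$ exceeds the Hardy constant $(b-2)^2/4$. So $f\not\equiv\pi/2$, and uniqueness for \eqref{eq:EL} gives $0<f<\pi/2$.

Let $b\ge2$. By \eqref{eq:EL}, the function $A\dot f$ first increases and then decreases. It tends to zero at both ends, because $\int A\dot f^2\dd s$ is finite while $\int A^{-1}\dd s$ diverges at each end. If $b=1$, the same reasoning shows that $A\dot f$ decreases to zero. In all cases $\dot f>0$. If a limit $f(\pm\infty)$ were in $(0,\pi/2)$, then integrating \eqref{eq:EL} from that end would bound $\dot f$ below by a positive constant near it. This is impossible, so the limits are $0$ and $\pi/2$.

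Thus $U$ is continuous, has finite energy, and is harmonic on $\{0<t<\pi/2\}$. For $b\ge2$ the complement of this set has zero capacity. For $b=1$, the odd extension of $f$ solves the equation across $t=0$, and $\{t=\pi/2\}$ has zero capacity. Therefore $U$ is a continuous weakly harmonic map, and so it is smooth. It satisfies $-\Delta U=V_*U$, where $V_*:=|\nabla U|^2$ depends only on $t$. If we put
\[
L_{ij}\chi:=-\frac{(\omega\chi')'}{\omega}+\Big(\frac{i(i+a-2)}{\cos^2t}+\frac{j(j+b-2)}{\sin^2t}-V_*\Big)\chi,
\]
this equation reads
\begin{equation}\label{eq:ground}
L_{20}\cos f=0,\qquad L_{01}\sin f=0 .
\end{equation}
The first equation has characteristic exponents $2$ and $-a$ at $t=\pi/2$. The second has exponents $1$ and $1-b$ at $t=0$. Hence $\cos f$ and $\sin f$ vanish at these points to order exactly two and one. Together with the smoothness of $U$, this gives the last assertions.
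\end{proof}

To bound the index, we must show that the second radial eigenvalue of $-\Delta-V_*$ is nonnegative. This will follow from a monotonicity property. We set
\[
\tau:=\tan^2t,\qquad S:=\sin^2f,\qquad p:=\frac{\dot f}{\sin f\cos f},\qquad G:=(1+\tau)Sp-2\tau .
\]
Equivalently, $G=-\tan t\,\big(\log(\cos f/\cos^2t)\big)'$. By Lemma~\ref{lem:existence}, the function $G$ is bounded, and $G(-\infty)=0$, $p(-\infty)=1$, $p(+\infty)=2$.

\begin{lemma}\label{lem:G}
The function $G$ is increasing.
\end{lemma}

\begin{proof}
We have $\dot\tau=2\tau$ and $\dot S=2S(1-S)p$. Equation \eqref{eq:EL} becomes
\begin{equation}\label{eq:p}
\dot p=(2S-1)p^2+\big(b-1-(b-2)p\big)\cos^2t+\big((a-2)p-2a\big)\sin^2t .
\end{equation}

\noindent\textbf{i)} We claim that
\begin{equation}\label{eq:apriori}
p\ge1,\qquad \frac{\tau(1-S)}{S}\le\frac2a .
\end{equation}
Let $M:=S/\sin^2t$. By \eqref{eq:p},
\[
\dot p=\alpha\,(p-1)+(2M-a-3)\sin^2t,
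\]
where $\alpha:=(2S-1)(p+1)-(b-2)\cos^2t+(a-2)\sin^2t$ tends to $-b$ at $-\infty$. Hence the function $I:=(p-1)\exp(-\int_0^s\alpha)$ tends to zero at $-\infty$, and $\dot I$ has the sign of $2M-a-3$.

Suppose that $p<1$ on a maximal interval $(s_1,s_2)$. Then $s_2$ is finite and $2M(s_2)\ge a+3$. On this interval
\[
\dot M/M=2p(1-S)-2\cos^2t\le2(1-M)\sin^2t,
\]
so $M$ decreases wherever it exceeds $1$. It follows that $2M>a+3$ on the whole interval. Then $I$ increases from $I(s_1)=0$, which contradicts $p<1$. Thus $p\ge1$.

In particular $I\ge0$ near $-\infty$, and this forces $2c^2=2M(-\infty)\ge a+3$. Since $p\ge1$, the quotient $\tan f/\tan t$ is nondecreasing, and its limit at $t=0$ is $c$. Hence $\tau(1-S)/S=\tan^2t/\tan^2f\le c^{-2}\le2/a$.

\smallskip
\noindent\textbf{ii)} We claim that $G>0$. Put
\[
K:=\frac{1+\tau}{\tau}\,\dot G,\qquad g:=\frac GS,\qquad P:=g^2-(b-2)g+b-1 .
\]
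From \eqref{eq:p} we obtain two equivalent expressions for $K$:
\begin{align}
K&=\frac{(G+2\tau)^2}{S\tau}+\Big(a-\frac{b-2}{\tau}\Big)(G+2\tau)+(1+\tau)\Big(\frac{(b-1)S}{\tau}-2aS-4\Big)\label{eq:K1}\\
&=\frac{SP}{\tau}+4g+\frac{4\tau(1-S)}{S}+aG+2a\big(\tau(1-S)-S\big)+(b-1)S-2b.\label{eq:K2}
\end{align}
By \eqref{eq:apriori} we have $S\ge a\tau/(2+a\tau)$ and $G\ge(1+\tau)S-2\tau$. This gives $G>0$ for $\tau\le1/2$.

Suppose that $G\le0$ at a point where $\tau\ge1/2$, and hence $S\ge1/2$. There the expression \eqref{eq:K1} increases with $G$ on the range $G>-2\tau$, which contains the actual value. Evaluating at $G=0$ and using \eqref{eq:apriori}, we get
\[
K\le(b-1)S\Big(1+\frac1\tau\Big)+\frac{4\tau(1-S)}S+2a\tau(1-S)-2aS\le20-a .
\]
So $G$ stays negative from that point on and tends to $-\infty$. This contradicts its boundedness.

\smallskip
\noindent\textbf{iii)} Regard \eqref{eq:K2} as a function of $(\tau,S,G)$. Then
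\[
\dot K=\Big(a+\frac4S+\frac{2g-b+2}{\tau}\Big)\dot G+R,\qquad R:=2\tau\,\partial_\tau K+\dot S\,\partial_SK .
\]
We claim that $R<0$ wherever $K\le0$. The second and third terms of \eqref{eq:K2} give nonpositive contributions to $R$, because $G>0$ and $p\ge1$. The remaining terms give
\[
R\le-\frac{2SP}{\tau}+\frac{b-1-g^2}{\tau}\,\dot S-4a(1-S)(G+\tau)+(b-1)\dot S .
\]
We now use $(1+\tau)\dot S=2(1-S)(G+2\tau)$, the bound $\dot S\ge2S(1-S)$, and \eqref{eq:apriori}. They yield
\begin{equation}\label{eq:R}
\frac{\tau R}{2S}\le-P+(1-S)\,g\,(b-1-g-2a\tau)+\frac{4(b-1)}{a}.
\end{equation}
For $b=1$ the right-hand side is negative. For $2\le b\le6$ we have $P\ge1$, so it is negative when $2a\tau\ge5$.

There remains the case $2\le b\le6$, $2a\tau<5$, $K\le0$. Here $\tau/S\le9/(2a)$ by \eqref{eq:apriori}, and \eqref{eq:K2} gives
\[
P\le a\tau(2-g)+\frac{2b\tau}{S}\le a\tau(2-g)+\frac{P}{10}.
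\]
In particular $g<2$. On the other hand, $2P-(b-2)(2-g)=2g^2-(b-2)g+2\ge0$. Therefore $2a\tau\ge0.9\,(b-2)$, and
\[
g\,(b-1-g-2a\tau)\le g\,(1.4-g)\le0.49 .
\]
The right-hand side of \eqref{eq:R} is again negative, and the claim is proved.

Suppose now that $K\le0$ at some point. At every zero of $K$ we have $\dot K=R<0$, so $K<0$ at all later points. For large $s$ the coefficient of $\dot G$ in $\dot K$ is positive, so $K$ is eventually decreasing. Then $G\to-\infty$, a contradiction. Hence $K>0$ everywhere.
\end{proof}

\begin{proposition}\label{prop:index}
The potential $V_*=|\nabla U|^2$ satisfies $\ind V_*\le k$.
\end{proposition}

\begin{proof}
Expand a smooth function $\varphi$ in products of spherical harmonics of degree $i$ in $\xi$ and degree $j$ in $\eta$. For $b=1$, the values $j=0,1$ stand for the even and odd parts. Then $Q_{V_*}(\varphi)$ is a sum of terms $\int\chi L_{ij}\chi\,\omega\dd t$, with $\chi=O(\cos^it\,\sin^jt)$.

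We use Picone's identity. On an interval in whose interior $\psi$ does not vanish, the quadratic form of $L_{ij}$ at $\chi$ equals
\[
\int\Big(\psi^2\big((\chi/\psi)'\big)^2+\frac{L_{ij}\psi}{\psi}\,\chi^2\Big)\omega\dd t+\Big[\omega\chi^2\frac{\psi'}{\psi}\Big].
\]
The boundary terms vanish in each application below. By \eqref{eq:ground}, the choices $\psi=\cos f$ and $\psi=\sin f$ show that the terms with $i\ge2$ or $j\ge1$ are nonnegative.

This leaves $1+a=k$ terms, those with $i\le1$ and $j=0$. Choose $t_0\in(0,\pi/2)$ such that $a\tau(t_0)+2G(t_0)=b$, and put $\psi:=(\tau-\tau(t_0))\cos f$. This function is smooth and vanishes only at $t_0$. From $L_{20}\cos f=0$ we compute
\[
L_{00}\psi=2(1+\tau)\cos f\,\big(a\tau(t_0)-b+2G\big)=4(1+\tau)\cos f\,\big(G-G(t_0)\big).
\]
By Lemma~\ref{lem:G}, we have $L_{10}\psi/\psi\ge L_{00}\psi/\psi\ge0$ on both sides of $t_0$. So each of the remaining terms is nonnegative provided that $\chi(t_0)=0$. Thus $Q_{V_*}\ge0$ on a subspace of codimension $k$.
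\end{proof}

\section{Proof of the eigenvalue bounds (Theorems \ref{thm:1} and \ref{thm:2})}\label{sec:proof}

We begin on $\Sp^{a-1}$, with $a\ge540$ and $k=a+1$, where we build a family of deformations of $Y$. They are obtained by normalizing vectors of quadratic polynomials. Such a vector may vanish somewhere, so we need an auxiliary unit field to use where it is small. The first lemma provides one. It relies on folding across hyperplanes, a device used for the second eigenvalue in \cite{Nad,Pet,Kim}.

\begin{lemma}\label{lem:filler}
For any $w_1,\dots,w_k\in L^1(\Sp^{a-1})$ there is $Z\in W^{1,4}(\Sp^{a-1},\Sp^4)$ such that $\int w_jZ=0$ for all $j$ and $\int|\nabla Z|^4\le Ca^2$.
\end{lemma}

\begin{proof}
Fix five mutually orthogonal six-dimensional subspaces $X_1,\dots,X_5$ of $\RR^a$. For unit vectors $e_i\in X_i$, let $\mathcal V_e$ be the space of functions
\[
c_0+\sum_{i=1}^5c_i\,|\xi\cdot e_i|+\xi\cdot n,\qquad n\perp e_1,\dots,e_5,
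\]
with squared norm $c_0^2+\dots+c_5^2+|n|^2$. These spaces form a vector bundle of rank $k$ over $(\RR P^5)^5$. Let $B$ be the closed manifold of pairs $(e,\Pi)$, where $\Pi\subset\mathcal V_e$ is a subspace of dimension five. Then $\dim B=25+5(k-5)=5k$. Given an orthonormal basis $\psi=(\psi_1,\dots,\psi_5)$ of $\Pi$, put $Z:=\psi/|\psi|$. As a map into $\Pi$, it does not depend on the basis.

We first check the integral bound. Consider one of the $32$ regions on which the signs of the $\xi\cdot e_i$ are fixed. There the $\psi_i$ are affine functions with orthonormal coefficient vectors. After a change of basis,
\[
\psi=(y_1,\dots,y_4,\ \sin\vartheta+y_5\cos\vartheta),
\]
where $\vartheta\in[0,\pi/2]$ and the $y_i$ are orthonormal linear coordinates. If $\cos\vartheta\le1/2$, then $|\psi|\ge1/3$. Otherwise $|\psi|\ge|y-y^0|/2$ for some $y^0\in\RR^5$. The distribution of $y$ in $\RR^5$ has density at most $Ca^{5/2}$. Splitting the integral at $|y-y^0|=a^{-1/2}$ gives $\int|\psi|^{-4}\le Ca^2$. Since $|\nabla Z|^2\le5|\psi|^{-2}$, the bound holds for every $(e,\Pi)$.

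By dominated convergence, $(\int w_jZ)_j$ is a continuous section of the bundle with fibre $\Pi^k\cong\operatorname{Hom}(\Pi,\RR^k)$. We compare it with a model section. Choose orthonormal vectors $n_{i1},\dots,n_{i5}\in X_i$, and define $A_e:\mathcal V_e\to\RR\times\RR^a=\RR^k$ by
\[
A_e(c_0,\dots,c_5,n):=\Big(c_0,\ n+\sum_{i,j=1}^5c_j\,n_{ij}\Big).
\]
The kernel of $A_e$ has the same dimension as that of the $5\times5$ matrix $(e_i\cdot n_{ij})$. This matrix vanishes at exactly one point of $(\RR P^5)^5$, and its entries are local coordinates there. So the section $A_e|_\Pi$ has exactly one zero. The zero is nondegenerate: variations of $\Pi$ span $\operatorname{Hom}(\Pi,\operatorname{im}A_e)$, and variations of $e$ span $\operatorname{Hom}(\Pi,\operatorname{coker}A_e)$. Lemma~\ref{lem:parity} now gives a pair $(e,\Pi)$ with $\int w_jZ=0$ for all $j$.
\end{proof}

Let $W\subset\mathcal P$ be a subspace of dimension $D$, with orthonormal basis $v_1,\dots,v_D$. We set
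\[
v:=D^{-1/2}(v_1,\dots,v_D),\qquad F:=|v|^2,\qquad \zeta_W:=\big(\tfrac12-F\big)_+,\qquad N_W:=\big(F+\zeta_W^2\big)^{1/2}\ge\tfrac12 .
\]
The functions $F$, $\zeta_W$ and $N_W$ depend only on $W$. For a unit field $Z$ we define the unit field
\[
Y_{W,Z}:=\frac{(v,\ \zeta_WZ)}{N_W}.
\]
If $W=\mathcal H_2$, then $F\equiv1$ and $Y_{W,Z}=(Y,0)$, up to the choice of basis.

\begin{lemma}\label{lem:energy}
There is an absolute constant $a_0$ with the following property. If $a\ge a_0$ and $Z$ satisfies the gradient bound of Lemma~\ref{lem:filler}, then $\int|\nabla Y_{W,Z}|^2\le2a$. The inequality is strict unless $W=\mathcal H_2$.
\end{lemma}

\begin{proof}
\textbf{i)} Let $(\varphi_i)$ be an orthonormal basis of $\mathcal P$. For an operator $T$ on $\mathcal P$ with matrix $(T_{ij})$, put $T^\flat:=\sum T_{ij}\varphi_i\varphi_j$, so that $\int T^\flat=\tr T$. We claim that
\begin{equation}\label{eq:diag}
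\|T^\flat-\tr T\|_2^2\le Ca\,\|T\|^2_{\rm HS}.
\end{equation}

Let $\mathcal K_i$ be the reproducing kernel of $\mathcal H_i$, and let $\mathcal K:=\mathcal K_0+\mathcal K_1+\mathcal K_2$. Norms of kernels are taken in one variable, so $\|\mathcal K_i\|_2^2=\dim\mathcal H_i$. The pointwise square $\mathcal K^2$ is a rotation invariant kernel. It therefore acts on $\mathcal H_i$ as a scalar $\kappa_i$, and
\[
\kappa_i\dim\mathcal H_i=\int\mathcal K^2\,\mathcal K_i .
\]
By \eqref{eq:hyper}, $\|\mathcal K^2\|_2\le Ca^2$. For $2\le i\le4$ we have $\dim\mathcal H_i\ge a^2/3$, and hence $|\kappa_i|\le Ca$. For $i=1$, only the odd part $2\mathcal K_1(\mathcal K_0+\mathcal K_2)$ of $\mathcal K^2$ contributes. Its norm is at most $Ca^{3/2}$ by \eqref{eq:hyper}, so $|\kappa_1|\le Ca$ as well.

The polynomial $q:=T^\flat-\tr T$ has mean zero and degree at most four. Therefore
\[
\|q\|_2^2=\sum_{i,j}T_{ij}\int q\varphi_i\varphi_j\le\|T\|_{\rm HS}\Big(\iint\mathcal K^2(\xi,\xi')\,q(\xi)q(\xi')\Big)^{1/2}\le Ca^{1/2}\|T\|_{\rm HS}\|q\|_2,
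\]
which proves \eqref{eq:diag}.

\smallskip
\noindent\textbf{ii)} Let $\pi_X$ denote the orthogonal projection onto $X\subset\mathcal P$, and put
\[
T:=\pi_W-\pi_{\mathcal H_2},\qquad \theta^2:=\tr(\pi_{\mathcal H_0\oplus\mathcal H_1}\pi_W).
\]
Then $\tr T=0$, $\|T\|_{\rm HS}^2=2\theta^2$ and $\theta^2\le k$. The operator $\Gamma:=2a+\Delta$ equals $2a$, $a+1$ and $0$ on $\mathcal H_0$, $\mathcal H_1$ and $\mathcal H_2$, respectively. Hence $\Gamma T=\Gamma\pi_W$ and
\[
(a+1)\theta^2\le\tr(\Gamma T)\le2a\theta^2 .
\]
Let $r:=|\nabla v|^2-2aF$. Since $|\nabla v|^2=\frac12\Delta F-v\cdot\Delta v$, we have
\[
D\,(F-1)=T^\flat,\qquad D\,r=\tfrac12\Delta T^\flat-(\Gamma T)^\flat .
\]
On polynomials of degree at most four, $\Delta$ has norm $4(a+2)$. Applying \eqref{eq:diag} to $T$ and to $\Gamma T$, and using $\theta^4\le k\theta^2$, we obtain
\begin{equation}\label{eq:three}
\int r\le-\frac{(a+1)\theta^2}{D},\qquad \|F-1\|_2\le\frac{Ca^{1/2}\theta}{D},\qquad \|r\|_2\le\frac{Ca^{3/2}\theta}{D}.
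\end{equation}

\smallskip
\noindent\textbf{iii)} Let $\Omega:=\{F<1/2\}$. Outside $\Omega$ we have
\[
|\nabla Y_{W,Z}|^2\le\frac{|\nabla v|^2}{F}=2a+\frac rF\le2a+r+2|r|\,|F-1| .
\]
At every point, $D|\nabla v|^2\le\sum|\nabla\varphi_i|^2\le2a(k+D)$, because the middle sum is constant by rotation invariance. Since $|\nabla F|^2\le4F|\nabla v|^2$, it follows that on $\Omega$
\[
|\nabla Y_{W,Z}|^2\le4\big(|\nabla v|^2+|\nabla F|^2+\zeta_W^2|\nabla Z|^2\big)\le Ca+|\nabla Z|^2 .
\]
On $\Omega$ we also have $r+2|r|\,|F-1|\ge0$. Chebyshev's inequality and \eqref{eq:hyper} give $\sigma(\Omega)^{1/2}\le4\|F-1\|_4^2\le C\|F-1\|_2^2$. We combine these facts with the bound on $\int|\nabla Z|^4$ and with \eqref{eq:three}:
\[
\int|\nabla Y_{W,Z}|^2-2a\le\int r+2\|r\|_2\|F-1\|_2+Ca\|F-1\|_2^2\le-\frac{\theta^2}{D}\Big(a+1-\frac{Ca^2}{D}\Big).
\]
Since $D\ge a^2/2$, the last bracket is positive for large $a$. Finally, $\theta=0$ only if $W=\mathcal H_2$.
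\end{proof}

We now return to $\Sp^m$. We take $m_0:=\max\{a_0,540\}+5$, so that all the results above apply in the range of Theorem~\ref{thm:1}.

\begin{proposition}\label{prop:upper}
Let $m\ge m_0$ and $m-4\le k\le m+1$. If $V\in L^1(\Sp^m)$ and $\ind V\le k$, then $\int V\le J(f)$. Equality implies that $V=V_*$ up to an isometry of $\Sp^m$.
\end{proposition}

\begin{proof}
We may assume that $\int V>0$. Let $\ell_1,\dots,\ell_k$ be given by Lemma~\ref{lem:constraints}. Every $a$-dimensional subspace $E\subset\RR^{m+1}$ determines coordinates $(t,\xi,\eta)$, with $\xi\in E$ and $\eta\in E^\perp$. It also determines a copy $\mathcal P(E)$ of $\mathcal P$. Consider the compact manifold with boundary
\[
B:=\big\{(E,W,\beta):\ \dim E=a,\quad W\subset\mathcal P(E),\ \dim W=D,\quad \beta\in E^\perp,\ |\beta|\le1\big\}.
\]
Its dimension is $ab+kD+b=k(b+D)$. This is the rank of the bundle with fibre $(E^\perp)^k\oplus(W^*)^k$. We define a section $s$ of this bundle by the components
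\[
\ell_j\big((\sin f\,\eta)\circ\phi_\beta\big)\in E^\perp,\qquad
\Big[w\mapsto\ell_j\Big(\Big(\cos f\,\frac{w(\xi)}{N_W(\xi)}\Big)\circ\phi_\beta\Big)\Big]\in W^*,\qquad1\le j\le k .
\]
The functions composed with $\phi_\beta$ are bounded and jointly continuous in the point and in the parameters. So $s$ is continuous by dominated convergence. For $|\beta|=1$ its first component is $\beta\int V$, because $f(\pi/2)=\pi/2$.

Let $\varepsilon_1,\dots,\varepsilon_a$ be the first $a$ coordinate vectors of $\RR^{m+1}$. The model section $s_0$ has as its $E^\perp$-components $\beta$ and the projections of $\varepsilon_1,\dots,\varepsilon_a$ onto $E^\perp$. Its $W^*$-components are the scalar products with $1,\xi\cdot\varepsilon_1,\dots,\xi\cdot\varepsilon_a$. Its only zero is
\[
\beta=0,\qquad E=\operatorname{span}(\varepsilon_1,\dots,\varepsilon_a),\qquad W=\mathcal H_2 .
\]
The differential there is block triangular with invertible diagonal blocks. On $\partial B$, the first components of $s_0$ and $s$ are both positive multiples of $\beta$. By Lemma~\ref{lem:parity}, the section $s$ has a zero $(E,W,\beta)$ with $|\beta|<1$.

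We fix these parameters. By a change of variables and Fubini's theorem, each functional
\[
Z\mapsto\ell_j\Big(\Big(\cos f\,\frac{\zeta_W(\xi)Z(\xi)}{N_W(\xi)}\Big)\circ\phi_\beta\Big)
\]
is integration against a function in $L^1(\Sp^{a-1})$. Lemma~\ref{lem:filler} provides a field $Z$ on which all of them vanish. Put
\[
u:=\big(\cos f\;Y_{W,Z}(\xi),\ \sin f\;\eta\big).
\]
Then $u\in H^1$, $|u|=1$, and every component of $u\circ\phi_\beta$ is annihilated by every $\ell_j$. Lemma~\ref{lem:constraints} gives $Q_V(u\circ\phi_\beta)\ge0$.

Since $\beta\in E^\perp$, the factor $\gamma_\beta$ does not depend on $\xi$. We may therefore integrate in $\xi$ first. By \eqref{eq:change} and Lemmas~\ref{lem:energy} and~\ref{lem:conformal},
\[
\int V\le\int|\nabla u|^2\gamma_\beta^{\,m-2}\le\int|\nabla U|^2\gamma_\beta^{\,m-2}\le\int|\nabla U|^2=J(f).
\]

If equality holds, the same two lemmas give $W=\mathcal H_2$ and $\beta=0$. So $u=U$ up to isometries, and $Q_V(u)=0$. By Lemma~\ref{lem:constraints}, $Vu=-\Delta u=|\nabla u|^2u$. Hence $V=|\nabla u|^2$.
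\end{proof}

\noindent\textbf{Completing the proof of Theorem~\ref{thm:1}.}
The statements about $f$ and $U$ are in Lemma~\ref{lem:existence}. Proposition~\ref{prop:upper}, applied to $V=\lambda_k(\rho)\rho$, gives \eqref{eq:main} and shows that only the stated densities can give equality. Proposition~\ref{prop:index} gives $\lambda_k(|\nabla U|^2)\ge1$, so these densities do give equality. \qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:2}.}
Now $m\ge3$ is arbitrary and $b\ge3$. We may assume that $\lambda_k(\rho)>0$, and we apply Lemma~\ref{lem:constraints} to $V:=\lambda_k(\rho)\rho$. For $\dim E=a$ and a Lipschitz $O(E^\perp)$-invariant function $h$, put
\[
q_E(h):=Q_V(h)+(b-1)\int\frac{h^2}{\sin^2t}.
\]
This is finite because $b\ge3$. We claim that $q_E\ge0$ for some $E$.

Suppose not. Then every $E$ admits a function $h$ with $q_E(h)<0$, and rotated copies of $h$ serve for all nearby subspaces. We glue these local choices $h_i$ by a partition of unity $(\chi_i)$ on the Grassmannian, setting $h_E:=(\sum\chi_i(E)h_i^2)^{1/2}$. Since $|\nabla h_E|^2\le\sum\chi_i(E)|\nabla h_i|^2$, we obtain a continuous family with $q_E(h_E)<0$. In particular $\int Vh_E>0$, because $V\ge0$.

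Consider the maps $u:=h_E\,\phi_\beta(\eta)$, with $\beta\in E^\perp$ and $|\beta|\le1$. For $|\beta|=1$, the vector $\ell_1(u)$ is a positive multiple of $\beta$. The topological argument of Proposition~\ref{prop:upper}, with $W$ omitted, gives $E$ and $|\beta|<1$ such that $\ell_j(u)=0$ for all $j$. On $\Sp^{b-1}$, the $(b-1)$-th power of the conformal factor of $\phi_\beta$ has mean one. So H\"older's inequality gives $\int_{\Sp^{b-1}}|\nabla\phi_\beta|^2\le b-1$. Therefore $0\le Q_V(u)\le q_E(h_E)<0$, a contradiction.

Fix $E$ with $q_E\ge0$, and let a bar denote the average over $O(E^\perp)$. For smooth $\varphi$, let $h$ be the root mean square of $\varphi-\bar\varphi$ over the orbits. The sharp Poincar\'e inequality on $\Sp^{b-1}$ yields
\[
Q_{\bar V}(\varphi)=Q_V(\bar\varphi)+Q_{\bar V}(\varphi-\bar\varphi)\ge Q_V(\bar\varphi)+q_E(h).
\]
The right-hand side is nonnegative under the $k$ conditions $\ell_j(\bar\varphi)=0$. Hence $\ind\bar V\le k$, that is, $\lambda_k(\bar\rho)\ge\lambda_k(\rho)$. A maximizing density exists by \cite[Theorem~1.1]{Vin}, and averaging preserves its mass. This gives the last assertion. \qed

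\end{document}
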